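\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Jac}{\mathrm{Jac}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}

\title{An Optimal Stopping Time for the\\ Lawrence--Venkatesh Monodromy Test}
\author{Claude}
\date{Autonomous unpublished manuscript}

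\begin{document}

\maketitle

\begin{abstract}
The Lawrence--Venkatesh strategy for bounding integral points on the base of a smooth projective family $f : X \to S$ needs a lower bound for an integer $\Delta_d$, which measures the monodromy of $f$ over all subvarieties of $S$ of dimension greater than $d$. Urbanik gave a procedure that bounds $\Delta_d$ from below using jets of increasing order, and showed that for quasi-finite period maps one can recognize when the bound has become sharp. We prove, with no hypothesis on the period map, that it is sharp by order $C \deg(S)\, \delta^{\dim S - d}$. Here $S \subset \PP^M$ is given by equations and inequations of degree at most $\delta$, and the explicit constant $C$ depends only on $M$ and the Hodge numbers. We show that this order is optimal up to the value of $C$. We also compute $\Delta_d$ from the Gauss--Manin connection in polynomial time, when $M$ and the Hodge numbers are fixed.
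\end{abstract}

\tableofcontents

\section{Introduction}

Consider a smooth projective family $f : X \to S$ over a number field $K \subset \C$, whose base is smooth, quasi-projective and geometrically irreducible of dimension $n$. Lawrence and Venkatesh \cite{LV} introduced a way of showing that the integral points of $S$ are not Zariski dense when the monodromy of $f$ is large. To confine these points to a subvariety of dimension at most $d$, one has to repeat their argument on every subvariety of dimension greater than $d$. One therefore needs to control the monodromy over all of these at once.

Let $\V$ be the variation of Hodge structure $R^i f_* \mathbb{Z}$ modulo torsion, let $\varphi$ be its period map, and let $\check{L}$ be the variety of all flags on a fibre with the same dimensions as the Hodge flag. The algebraic monodromy group $\mathbf{H}_Z$ of an irreducible subvariety $Z \subset S_\C$ is the identity component of the Zariski closure of the monodromy of $\V$ over the smooth locus of $Z$.

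\begin{defn}
The \emph{defect} of $Z$ is $\dim (\mathbf{H}_Z \cdot F^\bullet_s) - \dim \varphi(Z)$, where $F^\bullet_s \in \check{L}$ is the Hodge flag at a smooth point $s$ of $Z$. For $0 \leq d < n$, we write $\Delta_d$ for the smallest defect of an irreducible subvariety of dimension greater than $d$.
\end{defn}

The monodromy input to the Lawrence--Venkatesh method is an inequality $\Delta_d \geq k$, with $k$ supplied by $p$-adic Hodge theory; see \cite[\S5]{U}. Urbanik \cite[Thm.~1.2]{U} used jets of order $r$ to compute integers
\[ \kappa(1) \leq \kappa(2) \leq \cdots \leq \kappa(r) \leq \cdots < \Delta_d , \]
whose definition we recall in \S\ref{procsec}. He proved that $\kappa(r_0) = \Delta_d - 1$ for some $r_0$, and that $r_0$ can be determined if $\varphi$ is quasi-finite. The determination is by a search through Hilbert schemes, and gives no estimate for $r_0$.

We remove the hypothesis on $\varphi$ and find the order of growth of $r_0$. It turns out that $r_0$ can be bounded without knowing anything about the family except its Hodge numbers.

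\begin{defn}
\label{presdef}
We say that $S \subset \PP^M$ is \emph{presented in degree $\delta \geq 1$} if it is a connected component of a smooth scheme $\{ P_1 = P_2 = \cdots = 0 \} \setminus \{ G_1 = G_2 = \cdots = 0 \}$, where the $P_i$ and $G_i$ are forms of degree at most $\delta$. We write $\deg S$ for the degree of the closure of $S$.
\end{defn}

Our main result is the following.

\begin{thm}
\label{mainthm}
Let $S \subset \PP^M$ be an $n$-dimensional variety presented in degree $\delta$, let $\V$ be any polarizable integral variation of Hodge structure on $S$, and let $0 \leq d < n$. Then
\[ \kappa(r) = \Delta_d - 1 \qquad \text{for all } r \geq C \deg(S)\, \delta^{\,n-d} , \]
where $C$ is the constant \eqref{Cdef}, which depends only on $M$ and the Hodge numbers of $\V$. In particular, $r_0$ and $\Delta_d$ can be determined for every family $f$.
\end{thm}

For instance, jets of order $C\delta^{n-d}$ suffice for every family over the complement of a hypersurface of degree $\delta$ in $\PP^n$. If the procedure has not verified the inequality $\Delta_d \geq k$ by then, the inequality is false. The bound has the right order in both $\deg S$ and $\delta$, for all values of $d$, $n$ and $M$:

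\begin{thm}
\label{sharpthm}
Let $0 \leq d < n \leq M$, let $\delta \geq 1$, and let $D_1, \ldots, D_{M-n}$ be integers between $1$ and $\delta$. There is an $n$-dimensional variety $S \subset \PP^M_\Q$ of degree $D_1 \cdots D_{M-n}$, presented in degree $7n\delta$, and an abelian scheme $f : X \to S$ of relative dimension $2n - d + 1$ with quasi-finite period map, such that for $\V = R^1 f_* \mathbb{Z}$ we have
\[ \kappa(r) < \Delta_d - 1 \qquad \text{for all } 1 \leq r < \deg(S)\, \delta^{\,n-d} . \]
\end{thm}

Thus the jet procedure can be forced to work in a number of variables that grows with $\delta$. Our last result avoids this. Write $(\mathcal{H}, F^\bullet, \nabla)$ for the filtered algebraic bundle with connection attached to $\V$.

\begin{thm}
\label{polythm}
Fix $K$, $M$ and the Hodge numbers. Then $\Delta_d$ can be computed from a presentation of $(S, \mathcal{H}, F^\bullet, \nabla)$ over $K$ in time polynomial in the length of that presentation.
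\end{thm}

\begin{rem}
The input in Theorem \ref{polythm} is a finite cover of $S$ by charts in the sense of Definition \ref{chartdef}, with all polynomials written densely. Such data can be computed from $f$ (see \cite[\S3]{U}), and we do not count the cost of doing so. We also make no claim that the dependence of $C$ on $M$ and on the Hodge numbers is optimal.
\end{rem}

\subsection{Earlier Work}

Since \cite{U}, the main progress has come from effective forms of the geometric Zilber--Pink theorem. For subvarieties of a fixed Shimura variety, Binyamini and Daw \cite{BD} had already computed the weakly optimal locus, with degree bounds given by a polynomial depending on the Shimura variety. Baldi and Urbanik \cite{BU} gave a terminating algorithm that computes the families of maximal monodromically atypical subvarieties of an arbitrary variation, starting from its connection and filtration. The bare computability of $\Delta_d$ for general $\varphi$ is anticipated in \cite{U}, and we expect that it can also be deduced from \cite{BU}. The new points here are the optimal stopping time, its independence of the connection, and the polynomial running time.

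The degree bounds of \cite{BD} rest on the multiplicity estimate of Gabrielov and Khovanskii \cite{GK}, which concerns isolated intersections. Non-isolated intersections are covered by the \L ojasiewicz inequality of Binyamini and Novikov \cite{BN}. In both results the degree of the differential equation appears with an exponent that grows with the number of unknown functions, which for us is the square of the rank of $\V$. For trajectories of a single vector field, optimal exponents go back to Nesterenko \cite{Nes}. Binyamini \cite{Bin} recast his method in terms of Samuel multiplicities and a Rolle lemma for cycles, and our argument in \S\ref{diffsec} is modelled on that paper.

\subsection{Outline of the Method}

The Ax--Schanuel theorem expresses $\Delta_d$ in terms of analytic germs in $S$ that a period map sends into one of finitely many subvarieties of $\check{L}$ (\S\ref{orbitsec}). The integer $\kappa(r) + 1$ is the same expression with $r$-jets in place of germs. So we must show that a jet of high order forces the existence of a germ.

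\begin{quote}
\textbf{Step One:} Prove this for a polynomial system of differential equations, with an order that is optimal in terms of the degree of the system.
\end{quote}

\noindent This is Theorem \ref{approxthm}. The germ is required to satisfy a lower bound on the rank of the period map, which keeps it out of the fibres of $\varphi$. We do not require it to pass through the base point of the jet, and it is this freedom that lets us dispense with quasi-finiteness.

\begin{quote}
\textbf{Step Two:} Show that near every point of $S$ the connection $\nabla$ can be written using polynomials of degree $O(\delta)$.
\end{quote}

\noindent This is Proposition \ref{frameprop}, which we deduce from Saito's vanishing theorem. The three theorems are proved in \S\ref{mainsec}.

\section{Monodromy Orbits and the Jet Procedure}
\label{orbitsec}

From now on we work over $\C$, with a polarizable integral variation $\V$ of rank $m$ on $S$. After a Tate twist we may assume that $\mathcal{H} = F^0 \supset \cdots \supset F^{w+1} = 0$, with $w \geq 0$ determined by the Hodge numbers.

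\subsection{Lists of Types}

Let $q : \GL_m \to \check{L}$ send a matrix to the flag spanned by its initial columns. Let $v = (v^1, \ldots, v^m)$ be a local frame of $\mathcal{H}$ compatible with the filtration. A \emph{period matrix} is a holomorphic map $y$ to $\GL_m$ whose columns express the $v^k$ in some complex flat frame, and $\psi = q \circ y$ is a \emph{local period map}. The germs of local period maps at a point form a single $\GL_m$-orbit.

If $s$ is a smooth point of an irreducible subvariety $Z$, then $\psi$ maps the germ of $Z$ at $s$ into $W_Z = \mathbf{H}_Z \cdot \psi(s)$. Up to translation, $W_Z$ is independent of $s$ and $\psi$ \cite[\S2.1]{U}. By Andr\'e's theorem \cite{And} it is a translate of a \emph{Hodge-theoretic} orbit, meaning an orbit $\mathbf{N}(\C) \cdot h$, where $h$ is a point of the period domain and $\mathbf{N}$ is a normal $\Q$-subgroup of its Mumford--Tate group.

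\begin{defn}
A \emph{list} is a finite set $\mathcal{S}$ of closed subvarieties of $\check{L}$, defined over $\overline{\Q}$, which contains a translate of every Hodge-theoretic orbit. It has \emph{degree at most $\beta$} if $q^{-1}(W)$ is the zero set in $\GL_m$ of polynomials of degree at most $\beta$, for each $W \in \mathcal{S}$.
\end{defn}

A list can be computed by \cite[Prop.~2.4]{U}.

\begin{lem}
\label{listlem}
There is a list of degree at most $m^2$ that depends only on the Hodge numbers.
\end{lem}

\begin{proof}
The centre of a Mumford--Tate group fixes the Hodge flag. Hence a Hodge-theoretic orbit has the form $H \cdot F_\mu$, where $H \subset \GL_m$ is connected and semisimple, $\mu$ is a cocharacter normalizing $H$ with weights prescribed by the Hodge numbers, and $F_\mu$ is the flag of $\mu$. There are finitely many such $H$ up to conjugacy, and a maximal torus of the normalizer of $H$ contains finitely many such $\mu$. So the pairs $(H, \mu)$ fall into finitely many conjugacy classes, and these have representatives over $\overline{\Q}$.

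The stabilizer of $F_\mu$ in $H$ is parabolic. In the Pl\"ucker embedding, $H \cdot F_\mu$ is therefore the orbit of a highest weight line, and such an orbit is cut out in its linear span by quadrics \cite{Lic}. The Pl\"ucker coordinates of $q(y)$ have degree at most $m(m-1)/2$ in $y$.
\end{proof}

We fix a list $\mathcal{S}$ of degree at most $\beta$. Theorem \ref{mainthm} is stated for $\beta = m^2$, but we prove it for every list, and only the constant changes. Theorem \ref{sharpthm} holds for every list.

\subsection{The Procedure}
\label{procsec}

\begin{defn}
Let $W \in \mathcal{S}$, let $1 \leq a \leq n$, and let $0 \leq e \leq a$. Consider a germ of holomorphic immersion $j : (\C^a, 0) \to S$ and a local period map $\psi$ at $j(0)$, such that $\psi \circ j$ has rank at least $e$ at $0$. We call $(j, \psi)$ a \emph{witness} for $(W, a, e)$ if $\psi \circ j$ takes values in $W$. For $r \geq 1$, we call it a \emph{witness to order $r$} if the restriction of $\psi \circ j$ to $\Spec \C[t_1, \ldots, t_a]/(t_1, \ldots, t_a)^{r+1}$ factors through $W$.
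\end{defn}

Since $S$ is smooth, every $r$-jet in $S$ extends to a germ. The $r$-jets of witnesses to order $r$ form a constructible subset of the jet space of $S$, which is computable when $\V$ comes from a family over $K$ \cite[\S3.1]{U}. Put $a(e) = \max \{ d+1, e \}$. The procedure of \cite[\S4.1]{U} outputs
\begin{equation}
\label{kappadef}
\kappa(r) = \min \{ \dim W - e : (W, a(e), e) \text{ has a witness to order } r \} - 1 ,
\end{equation}
where $W \in \mathcal{S}$ and $0 \leq e \leq n$.

\begin{rem}
In \cite{U} the rank condition is imposed on the first $e$ coordinate directions, which does not affect the existence of a witness. The jets there are written with $d+1$ variables. When $e > d+1$ one needs $e$ variables for the rank condition to make sense, which is the reason for $a(e)$.
\end{rem}

We use the Ax--Schanuel theorem of Bakker and Tsimerman \cite[Thm.~1.1]{BT}, applied to subvarieties of the form $Z \times W'$. In this case it reads as follows.

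\begin{thm}[Bakker--Tsimerman]
\label{axthm}
Let $Z \subset S$ be smooth, irreducible and locally closed. Let $A \subset Z$ be a connected complex submanifold which is Zariski dense in $Z$, and which a local period map sends into an algebraic subvariety $W' \subset W_Z$. Then $\codim_Z A \geq \codim_{W_Z} W'$.
\end{thm}

\begin{prop}
\label{witnessprop}
We have $\Delta_d = \min \{ \dim W - e : (W, a(e), e) \text{ has a witness} \}$. In particular $\kappa(r) \leq \Delta_d - 1$ for all $r$.
\end{prop}

\begin{proof}
Let $Z$ attain $\Delta_d$, and put $e = \dim \varphi(Z)$, so that $a(e) \leq \dim Z$. At a general point of $Z$, choose $\psi$ so that $W_Z \in \mathcal{S}$. A general germ of dimension $a(e)$ in $Z$ at this point is a witness for $(W_Z, a(e), e)$. So the minimum is at most $\Delta_d$.

Conversely, let $(j, \psi)$ be a witness for $(W, a(e), e)$, let $A$ be the image of a small ball under $j$, and let $Z$ be the Zariski closure of $A$. Then $Z$ is irreducible, $\dim Z > d$, and every non-empty open subset of $A$ is Zariski dense in $Z$. Put $\rho = \dim \varphi(Z)$. The derivative of the period map is algebraic, so there is a dense Zariski open subset of $Z$ which is smooth and on which local period maps have rank $\rho$. Replacing $A$ by a small open subset, we may assume that $A$ lies in this set and that $\psi|_A$ has constant rank $e' \geq e$.

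Near a point of $A$, the map $\psi|_Z$ is a submersion onto a $\rho$-dimensional manifold, of which $\psi(A)$ is an $e'$-dimensional submanifold. The preimage of $\psi(A)$ is then locally a connected submanifold of $Z$ of codimension $\rho - e'$. It contains an open subset of $A$, so it is Zariski dense, and it is mapped into $W \cap W_Z$. Theorem \ref{axthm} gives $\rho - e' \geq \dim W_Z - \dim W$. Hence $\Delta_d \leq \dim W_Z - \rho \leq \dim W - e$.
\end{proof}

\section{Differential Tools and an Approximation Theorem}
\label{diffsec}

This section uses no Hodge theory. Fix positive integers $M$, $M'$ and $\delta$, put $N = M + M'$, and let $(z, y)$ be the coordinates on $\A^N = \A^M \times \A^{M'}$. For a positive integer $b$, we say that a polynomial has \emph{size at most $b$} if it has degree at most $b\delta$ in $z$ and at most $b$ in $y$. These polynomials are the sections of $L^b$, where $L = \mathcal{O}(\delta, 1)$ on $\PP^M \times \PP^{M'}$.

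\subsection{Differential Systems}

\begin{defn}
A \emph{differential system of size $b$} consists of:
\begin{itemize}
\item[(i)] a smooth irreducible locally closed $U \subset \A^M$ of dimension $n$, and a Zariski open subset $\mathcal{P} \subset U \times \A^{M'}$;
\item[(ii)] vector fields $\xi_1, \ldots, \xi_n$ on $\A^N$ with coefficients of size at most $b$, which along $\mathcal{P}$ span an integrable subbundle $\mathcal{F} \subset T\mathcal{P}$ whose fibres project isomorphically to those of $TU$;
\item[(iii)] a polynomial matrix $\Theta$ with $n$ columns, regarded as a linear map on the fibres of $\mathcal{F}$ by means of the basis $\xi_1, \ldots, \xi_n$;
\item[(iv)] a finite set $\mathcal{E}$ of polynomials of size at most $b$, with zero set $I \subset \A^N$, such that $I \cap \mathcal{P}$ is open in $I$.
\end{itemize}
\end{defn}

Fix $1 \leq a \leq n$ and $0 \leq e \leq a$. Call a germ of holomorphic immersion $\omega : (\C^a, 0) \to \mathcal{P}$ \emph{admissible} if it is everywhere tangent to $\mathcal{F}$ and $\Theta$ has rank at least $e$ on the image of $d\omega_0$. For a polynomial $g$, let $\ord_\omega g$ be the order of vanishing of $g \circ \omega$ at $0$, which may be infinite. An admissible germ is a \emph{solution of type $(a,e)$} if it takes values in $I$, and a \emph{solution to order $r$} if $\ord_\omega g > r$ for all $g \in \mathcal{E}$.

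\begin{thm}
\label{approxthm}
If a differential system of size $b$ has a solution of type $(a,e)$ to an order
\[ r \geq (2N)^{4N^2} b^N \deg(U)\, \delta^{\,n-a+1} , \]
then it has a solution of type $(a,e)$.
\end{thm}

We begin with two lemmas.

\begin{lem}
\label{froblem}
Suppose there is no solution of type $(a,e)$, and let $V \subset I$ be an irreducible variety meeting $\mathcal{P}$. Then for $x$ in a dense Zariski open subset of $V$, either $T_x V \cap \mathcal{F}_x$ has dimension less than $a$, or $\Theta$ has rank less than $e$ on it.
\end{lem}

\begin{proof}
By (iv), a dense open subset of $V$ lies in $\mathcal{P}$. On a smaller one, $TV \cap \mathcal{F}$ is a vector bundle on which $\Theta$ has constant rank, and this bundle is closed under the Lie bracket. If both alternatives failed, a general $a$-dimensional germ in one of its integral manifolds would be a solution.
\end{proof}

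The second lemma is a standard use of multiplier ideals, in the spirit of \cite{EL}.

\begin{lem}
\label{eqlem}
Let $V \subset \A^N$ be an irreducible component, of codimension $c$, of the zero set of some polynomials of size at most $b'$. Then there are polynomials $g_1, \ldots, g_c$ of size at most $2Nb'$ which vanish on $V$ and have independent differentials at a general point of $V$.
\end{lem}

\begin{proof}
We may assume $c \geq 1$. Let $\mathfrak{a}$ be the base ideal on $\PP^M \times \PP^{M'}$ of the given sections of $L^{b'}$, and let $\lambda$ be its log canonical threshold at the generic point of $V$. Blowing up $V$ shows that $\lambda \leq c \leq N$. At the generic point of $V$, the multiplier ideal $\mathcal{J} = \mathcal{J}(\mathfrak{a}^\lambda)$ is the maximal ideal. Indeed, on a log resolution it imposes vanishing to order at most one along each divisor lying over $V$, and to order exactly one along at least one of them.

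The sheaf $\mathfrak{a} \otimes L^{b'}$ is globally generated and the anticanonical bundle is ample. So Nadel vanishing \cite[Cor.~9.4.15]{Laz} gives $H^i(\mathcal{J} \otimes L^k) = 0$ for $i > 0$ and $k \geq Nb'$. By Castelnuovo--Mumford regularity, $\mathcal{J} \otimes L^{2Nb'}$ is globally generated. We choose the $g_i$ among its sections.
\end{proof}

\subsection{A Rolle Lemma}

For a closed subvariety $V \subset \A^N$, let $\ord_\omega V$ be the minimum of $\ord_\omega g$ over the polynomials $g$ vanishing on $V$. Let $\Bbbk \subset \C$ be an algebraically closed field containing the coefficients of the $\xi_j$ and of the elements of $\mathcal{E}$.

\begin{lem}
\label{rollelem}
Suppose there is no solution of type $(a,e)$. Let $V \subset I$ meet $\mathcal{P}$, and suppose that $V$ is an irreducible component of the zero set of some polynomials in $\Bbbk[z,y]$ of size at most $b'$, where $b' \geq b$. Then there is a polynomial $J_V \in \Bbbk[z,y]$ of size at most $3N^2 b'$, not identically zero on $V$, such that
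\[ \ord_\omega J_V \geq \ord_\omega V - 1 \]
for every admissible germ $\omega$.
\end{lem}

\begin{proof}
Take $g_1, \ldots, g_c$ as in Lemma \ref{eqlem}. They can be chosen in $\Bbbk[z,y]$, because $V$ is defined over $\Bbbk$. Let $\Phi$ be the $c \times n$ matrix $(\xi_j g_i)$. Its entries have size at most $3Nb'$, and its kernel at a general point $x \in V$ is $T_x V \cap \mathcal{F}_x$. Let $\alpha$ be the generic rank of $\Phi$ on $V$, and let $\alpha'$ be that of the stacked matrix $\binom{\Phi}{\Theta}$. Lemma \ref{froblem} says that
\[ \alpha > n - a \qquad \text{or} \qquad \alpha' < \alpha + e . \]
Let $J_V$ be an $\alpha \times \alpha$ minor of $\Phi$ that is not identically zero on $V$, with $J_V = 1$ if $\alpha = 0$. It has size at most $3N^2 b'$.

Let $\omega$ be admissible, and put $\rho = \ord_\omega V$. We may assume $\rho \geq 2$. Let $R = \C[[t_1, \ldots, t_a]]/(t_1, \ldots, t_a)^{\rho - 1}$, where the ideal is zero if $\rho = \infty$. We evaluate polynomials in $R$ through $\omega$, and we must show that $J_V = 0$ in $R$.

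Write $\partial \omega / \partial t_k = \sum_j T_{jk}\, \xi_j(\omega)$. The $n \times a$ matrix $T$ has rank $a$ at the origin, so it forms the first $a$ columns of a matrix $\widetilde{T} \in \GL_n(R)$. The entries of $\Phi T$ are the derivatives $\partial (g_i \circ \omega)/\partial t_k$, which vanish in $R$. Therefore
\[ \begin{pmatrix} \Phi \\ \Theta \end{pmatrix} \widetilde{T} = \begin{pmatrix} 0 & \Phi' \\ \Theta T & * \end{pmatrix} \]
over $R$, where $\Phi'$ has $n - a$ columns. Multiplication by $\widetilde{T}$ does not change ideals of minors. So it is enough to show that every $\alpha \times \alpha$ minor $J'$ of $\Phi'$ is zero.

If $\alpha > n - a$ there are no such minors. Otherwise $\alpha' < \alpha + e$, so the minors of order $\alpha + e$ of the stacked matrix vanish on $V$, and hence in $R$. By admissibility, some $e \times e$ minor $u$ of $\Theta T$ is a unit. Since $\pm u J'$ is a minor of order $\alpha + e$ of the displayed matrix, we get $J' = 0$.
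\end{proof}

An arbitrary subvariety of $I$ need not have equations of small size. As in Nesterenko's method, we get around this by looking only at the polynomials of small size that vanish on it. Put $b_k = (3N^2)^k b$.

\begin{lem}
\label{descentlem}
Suppose there is no solution of type $(a,e)$. Let $Y \subset I$ be any irreducible complex variety meeting $\mathcal{P}$. Then there is a variety $V \supset Y$ as in Lemma \ref{rollelem} such that $J_V$ has size at most $b_{N+1}$ and is not identically zero on $Y$.
\end{lem}

\begin{proof}
Let $I_k$ be the zero set of all the polynomials in $\Bbbk[z,y]$ of size at most $b_k$ that vanish on $Y$. Then $I \supset I_0 \supset I_1 \supset \cdots \supset Y$. Let $n_k$ be the largest dimension of a component of $I_k$ containing $Y$. The sequence $n_k$ is non-increasing and lies between $0$ and $N$, so $n_k = n_{k+1}$ for some $k \leq N$.

Let $V \supset Y$ be a component of $I_{k+1}$ of this dimension. It is also a component of $I_k$, so Lemma \ref{rollelem} gives $J_V$ of size at most $b_{k+1}$. If $J_V$ vanished on $Y$, it would be one of the equations of $I_{k+1}$, and would vanish on $V$.
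\end{proof}

\subsection{Bounding the Order of Contact}

For a Noetherian local ring $R$ and an ideal $\mathfrak{q}$ primary to its maximal ideal, write $\mult(\mathfrak{q}, R)$ for the Samuel multiplicity. We use two standard facts, for local rings of complex varieties \cite[\S14 and \S17]{Mat}.
\begin{itemize}
\item[(M1)] If $R$ is regular, then $\mult(\mathfrak{q}, R) \geq \operatorname{length}(R/\mathfrak{q})$.
\item[(M2)] If $R$ is a domain and $g \in \mathfrak{q}$ is non-zero, then
\[ \mult(\mathfrak{q}, R) \leq \mult(\mathfrak{q}, R/g) = \sum_{\mathfrak{p}} \operatorname{length}(R_\mathfrak{p}/g) \, \mult(\mathfrak{q}, R/\mathfrak{p}) , \]
where $\mathfrak{p}$ runs over the primes minimal over $g$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{approxthm}]
Suppose that there is no solution, and that $\omega$ is a solution to order $r$. We will bound $r$. The projection of $\omega$ to $U$ is an immersion. After a translation, a permutation of the $z_i$ and a reparametrization, we may therefore assume that $\omega(0) = 0$ and that $z_i \circ \omega = t_i$ for $1 \leq i \leq a$.

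Choose $\Bbbk$ to be countable and to contain the Taylor coefficients of $\omega$. Choose $u_2, \ldots, u_a \in \C$ algebraically independent over $\Bbbk$, and put
\[ \gamma(t) = \omega(t, u_2 t, \ldots, u_a t) . \]
For $g \in \Bbbk[z,y]$, the order of $g \circ \gamma$ is then exactly $\ord_\omega g$. Let $\mathcal{O}$ be the local ring of $\A^N$ at $0$. Since $z_1 \circ \gamma = t$, composition with $\gamma$ gives a surjection $\mathcal{O} \to \C[t]/(t^{r+1})$. Its kernel $\mathfrak{q}$ contains $\mathcal{E}$, and $\mathfrak{q} + (z_1)$ is the maximal ideal. Put $b_* = b_{N+1} + 1$.

\medskip
\noindent \emph{Claim: for every irreducible variety $Y \subset \A^N$ of positive dimension through $0$, some polynomial of size at most $b_*$ restricts to a non-zero element of $\mathfrak{q}\mathcal{O}_{Y,0}$.}

\medskip
If $Y \not\subset I$, we take an element of $\mathcal{E}$. If $z_1$ vanishes on $Y$, then $\mathfrak{q}\mathcal{O}_{Y,0}$ is the maximal ideal, and we take a coordinate function. In the remaining case, let $V \supset Y$ be given by Lemma \ref{descentlem}, and consider $z_1 J_V$, which is non-zero on $Y$. As $V$ is defined over $\Bbbk$, there is $g_0 \in \Bbbk[z,y]$ vanishing on $V$ with $\ord_\omega g_0 = \ord_\omega V$. By Lemma \ref{rollelem}, the order of $z_1 J_V$ along $\gamma$ is at least that of $g_0$. Hence $z_1 J_V \in \mathfrak{q} + (g_0)$. Since $g_0$ vanishes on $Y$, the claim follows.

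\medskip
Write $\deg_L Y$ for the degree with respect to $L$ of the closure of $Y$ in $\PP^M \times \PP^{M'}$. We show by induction on the dimension that every irreducible $Y$ through $0$ satisfies
\begin{equation}
\label{multbound}
\mult(\mathfrak{q}, \mathcal{O}_{Y,0}) \leq b_*^{\dim Y} \deg_L Y .
\end{equation}
For a point both sides equal $1$. Otherwise, let $\sum_i m_i [Y_i]$ be the divisor on $Y$ of the polynomial given by the claim. B\'ezout's theorem gives $\sum_i m_i \deg_L Y_i \leq b_* \deg_L Y$. So \eqref{multbound} follows from (M2) and the inductive hypothesis for those $Y_i$ that contain $0$.

Finally, the functions $z_1, \ldots, z_a$ have independent differentials on $U$ at $0$. Thus the linear space $\{ z_i = u_i z_1 : 2 \leq i \leq a \}$ meets $U$ transversally there. Let $U_1$ be the closure of the component of the intersection through $0$. It has dimension $n - a + 1$ and degree at most $\deg U$. The variety $Y = U_1 \times \A^{M'}$ is smooth at $0$ and contains $\gamma$, so $\mathcal{O}_{Y,0}/\mathfrak{q}\mathcal{O}_{Y,0}$ has length $r+1$. Moreover
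\[ \deg_L Y = \binom{\dim Y}{M'} \delta^{\,n-a+1} \deg U_1 \leq 2^N \delta^{\,n-a+1} \deg U . \]
By (M1) and \eqref{multbound} we obtain $r + 1 \leq (2b_*)^N \deg(U)\, \delta^{n-a+1}$. Since $N \geq 2$, we have $2b_* \leq (4N^2)^{N+2} b \leq (2N)^{4N} b$. So $r$ is smaller than the bound in the theorem.
\end{proof}

\section{Frames of Small Degree}
\label{framesec}

In this section we carry out Step Two.

\begin{defn}
\label{chartdef}
A \emph{chart} for $\V$ consists of a Zariski open subset $U \subset S$, given as a locally closed subvariety of $\A^M$, polynomial vector fields $\eta_1, \ldots, \eta_n$ on $\A^M$ that restrict to a frame of $TU$, and polynomial matrices $\Omega_1, \ldots, \Omega_n$. We require that $\nabla_{\eta_j} v = v\, \Omega_j$ for all $j$, for some filtration-compatible algebraic frame $v = (v^1, \ldots, v^m)$ of $\mathcal{H}|_U$.
\end{defn}

\begin{prop}
\label{frameprop}
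Let $S \subset \PP^M$ be presented in degree $\delta$. Then every $s \in S(\C)$ lies in a chart, with $\A^M$ the complement of a hyperplane in $\PP^M$, in which the coefficients of the $\eta_j$ and the entries of the $\Omega_j$ have degree at most $6m(w+2)M\delta$.
\end{prop}

\subsection{Global Generation on Projective Space}

Let $O \subset \PP^n$ be a dense Zariski open subset. Let $\mathcal{H}' = F^0 \supset \cdots \supset F^{w+1} = 0$ be the bundle of a polarizable integral variation on $O$, of any rank. By \cite[Thm.~3.21]{Sai90} the variation extends to a pure Hodge module with strict support $\PP^n$. Let $\mathcal{M}$ be the underlying left $\mathcal{D}$-module, with its good filtration indexed so that $F_k \mathcal{M}|_O = F^{w-k} \mathcal{H}'$. Write $\mathcal{G}_k = \omega_{\PP^n} \otimes \gr^F_k \mathcal{M}$, and let $\mathcal{T}$ be the tangent sheaf of $\PP^n$. We need two results of Saito.

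\begin{itemize}
\item[(S1)] The graded de Rham complex
\[ \mathcal{G}_{k-n} \otimes {\textstyle\bigwedge^n} \mathcal{T} \to \cdots \to \mathcal{G}_{k-1} \otimes \mathcal{T} \to \mathcal{G}_k , \]
placed in degrees $-n, \ldots, 0$, has no hypercohomology in positive degrees after twisting by an ample line bundle \cite[Prop.~2.33]{Sai90}.
\item[(S2)] Near a general point of a prime divisor with local equation $x$, we have
\[ F_k \mathcal{M} \subset \sum_{0 \leq i \leq k} \nabla_{\partial/\partial x}^{\,i}\, \mathcal{H}'_{>-1} , \]
where $\mathcal{H}'_{>-1}$ is Deligne's extension with residue eigenvalues in $(-1, 0]$ (see \cite[\S3.2]{Sai88} and \cite[\S3.10]{Sai90}).
\end{itemize}

The induction in the next proof is of the kind used for Hodge ideals in \cite{MP}.

\begin{lem}
\label{gglem}
Each sheaf $F_k \mathcal{M}$ is globally generated.
\end{lem}

\begin{proof}
Call a sheaf acyclic if it has no higher cohomology. We show by induction on $k$ that $\mathcal{G}_k(\ell)$ is acyclic for all $\ell \geq 1$; for $k \ll 0$ it is zero. The Euler sequence gives exact sequences of vector bundles
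\[ 0 \to \mathcal{O} \to \mathcal{O}(1)^{n+1} \to \cdots \to \mathcal{O}(i)^{\binom{n+1}{i}} \to {\textstyle\bigwedge^i} \mathcal{T} \to 0 . \]
These remain exact after tensoring with $\mathcal{G}_{k-i}(\ell)$. By the inductive hypothesis, $\mathcal{G}_{k-i}(\ell) \otimes \bigwedge^i \mathcal{T}$ is therefore acyclic for $i \geq 1$. It follows that in positive degrees the cohomology of $\mathcal{G}_k(\ell)$ equals the hypercohomology in (S1), which vanishes.

Since $\omega_{\PP^n} = \mathcal{O}(-n-1)$, we conclude that $F_k \mathcal{M}(\ell)$ is acyclic for all $\ell \geq -n$. Thus $F_k \mathcal{M}$ is $0$-regular, and hence globally generated.
\end{proof}

\subsection{Bounding the Connection}

\begin{proof}[Proof of Proposition \ref{frameprop}]
Let $\overline{S}$ be the closure of $S$. By Bertini's theorem, a general linear space of codimension $n$ through $s$ meets $\overline{S}$ transversally, in finitely many points that all lie in $S$. Projecting from a general hyperplane of this linear space gives a finite map $\pi : \overline{S} \to \PP^n$. There is an open neighbourhood $O$ of $\pi(s)$ over which $\pi$ is \'etale and for which $\pi^{-1}(O) \subset S$. Choose coordinates so that $\pi = [z_0 : \cdots : z_n]$, and so that the hyperplane $z_0 = 0$ of $\PP^n$ meets $O$ and misses $\pi(s)$. We work in the affine space $z_0 = 1$.

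\paragraph{Coordinates.} Put $c = M - n$. Number the forms of Definition \ref{presdef} so that $P_1, \ldots, P_c$ have independent differentials at $s$ and $G_1(s) \neq 0$. Define
\[ \Jac = \det (\partial P_i / \partial z_{n+k})_{1 \leq i, k \leq c} , \qquad h = \Jac \cdot G_1 . \]
Then $h(s) \neq 0$ and $\deg h \leq M\delta$. The set $U_0 = \overline{S} \cap \A^M \cap \{ h \neq 0 \}$ is contained in $S$, and $z_1, \ldots, z_n$ are \'etale coordinates on it. Let $\partial_1, \ldots, \partial_n$ be the dual vector fields. By Cramer's rule, $\Jac \cdot \partial_j$ is the restriction of a polynomial vector field of degree at most $M\delta$.

\paragraph{The frame.} Apply Lemma \ref{gglem} to the variation $\pi_* \V$ on $O$. Global sections of $F_k \mathcal{M}$ give sections of $F^{w-k} \mathcal{H}$ over $\pi^{-1}(O)$, and these span the fibre at $s$. So we can choose $v^1, \ldots, v^m \in H^0(F_w \mathcal{M})$ forming a filtration-compatible frame $v$ of $\mathcal{H}$ near $s$. Since $\partial/\partial z_j$ is a global vector field on $\PP^n$, we have $\nabla_{\partial_j} v^k \in H^0(F_{w+1} \mathcal{M})$. Let $Q$ be a polarization of $\V$, and put
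\[ \Gamma_0 = \big( Q(v^i, v^k) \big)_{i,k} , \qquad \Gamma_j = \big( Q(v^i, \nabla_{\partial_j} v^k) \big)_{i,k} \quad (1 \leq j \leq n) . \]
Then $\Gamma_0$ is invertible at $s$, and $\nabla_{\partial_j} v = v\, \Gamma_0^{-1} \Gamma_j$.

\paragraph{Poles.} Let $\phi$ be an entry of one of these matrices. It is a regular function on $\pi^{-1}(O)$. We bound its order along each prime divisor $D$ of the normalization $S'$ of $\overline{S}$. If $D$ lies over $z_0 = 0$ then it meets $\pi^{-1}(O)$, so $\phi$ has no pole along $D$. Otherwise let $x \in \C[z_1, \ldots, z_n]$ be an irreducible equation of $\pi(D)$, and let $\epsilon = \ord_D x$ be the ramification index.

Near a general point of $\pi(D)$, the variation $\pi_* \V$ and its Deligne extension are direct sums indexed by the points of $S'$ above that point. If $D$ meets $U_0$, the summand of the Deligne extension at a point of $D$ is $\mathcal{H}$ itself, which is stable under $\nabla$. By (S2), $\phi$ has no pole along $D$.

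Suppose that $D$ does not meet $U_0$, so that $\ord_D h \geq 1$. By (S2) we have $F_{w+1} \mathcal{M} \subset x^{-w-1} \mathcal{H}'_{>-1}$. The coordinates of a section of this sheaf in a multivalued flat frame are $O(|x|^{-w-2})$ on sectors. As $Q$ is flat, it follows that
\[ \ord_D \phi \geq -2(w+2)\epsilon . \]
To bound $\epsilon$, we use Seidenberg's theorem \cite{Sei} that a derivation of a Noetherian domain containing $\Q$ preserves its integral closure. It shows that $\Jac \cdot \partial_j$ is regular along $D$, so that $\ord_D (\Jac \cdot \partial_j x) \geq \epsilon - 1$. For some $j$ the polynomial $\partial_j x$ is not divisible by $x$, and this gives $\ord_D \Jac \geq \epsilon - 1$. Hence $\epsilon \leq 2 \ord_D h$.

We conclude that $h^{4(w+2)} \phi$ has no poles on the affine part of $S'$, and that it defines a global section of $\mathcal{O}_{S'}(4(w+2)M\delta)$.

\paragraph{Polynomials.} Let $R$ be the homogeneous coordinate ring of $\overline{S}$. It is a domain, finite over $\C[z_0, \ldots, z_n]$, and its integral closure $\overline{R}$ contains $H^0(\mathcal{O}_{S'}(k))$ for all $k \geq 0$. The theorem of Lipman and Sathaye \cite[Thm.~2]{LS} says that the Jacobian ideal of $R$ over $\C[z_0, \ldots, z_n]$ multiplies $\overline{R}$ into $R$. The homogeneous determinant defining $\Jac$ belongs to this ideal. Therefore the entries of
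\[ \Gamma'_j = \Jac \cdot h^{4(w+2)}\, \Gamma_j \qquad (0 \leq j \leq n) \]
are restrictions of polynomials of degree at most $5(w+2)M\delta$. Now set
\[ \eta_j = \det(\Gamma'_0) \cdot \Jac \cdot \partial_j , \qquad \Omega_j = \Jac \cdot \operatorname{adj}(\Gamma'_0)\, \Gamma'_j , \]
and let $U$ be the subset of $U_0 \cap \pi^{-1}(O)$ on which $\det \Gamma'_0 \neq 0$. This is a chart containing $s$, and the degrees are at most $5m(w+2)M\delta + M\delta$.
\end{proof}

\section{Main Results}
\label{mainsec}

\subsection{The Stopping Time}

A chart $(U, \eta_j, \Omega_j)$ and a variety $W \in \mathcal{S}$ determine a differential system with $M' = m^2$, as follows. Take $\mathcal{P} = U \times \GL_m$, and define $\xi_j$ by
\[ \xi_j(z) = \eta_j(z) , \qquad \xi_j(y) = y\, \Omega_j . \]
The local leaves of $\mathcal{F}$ are exactly the graphs of the period matrices of the frame $v$. Let the $j$th column of $\Theta$ list the coordinates of $\Omega_j$ modulo the Lie algebra of the stabilizer of the flag $q(1)$. On the graph of a period matrix $y$, the kernel of $\Theta$ is then the kernel of the derivative of $\psi = q \circ y$. Let $\mathcal{E}$ consist of equations for a closed subset of $\A^M$ in which $U$ is open, together with equations of degree at most $\beta$ for $q^{-1}(W)$.

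The assignment $\omega = (j, y \circ j)$ shows that this system has a solution of type $(a,e)$ if and only if $(W, a, e)$ has a witness based in $U$. It also turns a witness to order $r$ into a solution to order $r$, because $q$ is smooth and so the scheme $q^{-1}(W)$ is reduced.

\begin{proof}[Proof of Theorem \ref{mainthm}]
Put
\begin{equation}
\label{Cdef}
C = (2N)^{4N^2} b^N , \qquad N = M + m^2 , \qquad b = \max \{ \beta,\ 6m(w+2)M \} ,
\end{equation}
where $\beta = m^2$ for the list of Lemma \ref{listlem}. Let $r \geq C \deg(S)\, \delta^{n-d}$, and let $(W, e)$ attain the minimum in \eqref{kappadef}. Take a witness to order $r$ for $(W, a(e), e)$, and a chart at its base point as in Proposition \ref{frameprop}. Using the $P_i$ as the equations in $z$, the associated system has size $b$, and $\deg U = \deg S$.

Since $a(e) \geq d + 1$, we have $\delta^{n - a(e) + 1} \leq \delta^{n-d}$. So Theorem \ref{approxthm} gives a solution, and hence a witness for $(W, a(e), e)$. By Proposition \ref{witnessprop},
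\[ \Delta_d \leq \dim W - e = \kappa(r) + 1 \leq \Delta_d . \qedhere \]
\end{proof}

\subsection{Families that Attain the Bound}

Let $E_\lambda$ be the Legendre elliptic curve with parameter $\lambda \neq 0, 1$. Its local period maps to $\PP^1$ are local isomorphisms. For a product of such curves, the local period maps and the orbits $W_Z$ lie, in a suitable flat frame, in a product of projective lines inside $\check{L}$.

\begin{lem}
\label{doublelem}
Let $f$ be a product of Legendre curves whose parameters are regular functions on $S$, and suppose that $E_{g+2}$ and $E_{g+4}$ are among the factors. Then every irreducible $Z \subset S$ on which $g$ is non-constant has positive defect.
\end{lem}

\begin{proof}
The family $E_{g+2} \times E_{g+4}$ is pulled back from $\A^1 \setminus \{ -1, -2, -3, -4 \}$. The loops around $-1$ and $-2$ act trivially on the cohomology of the second factor, and generate a Zariski dense subgroup of $\SL_2$ on the first. The loops around $-3$ and $-4$ do the reverse. So the monodromy is Zariski dense in $\SL_2 \times \SL_2$.

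The fundamental group of the smooth locus of $Z$ maps onto a subgroup of finite index in that of this curve. Hence $W_Z$ projects onto the corresponding factor $\PP^1 \times \PP^1$. On the other hand, the image of $Z$ under a local period map projects into an analytic curve there. It therefore has dimension less than $\dim W_Z$.
\end{proof}

We apply this to a chain of equations borrowed from the Masser--Philippon example for the effective Nullstellensatz; see \cite{Bro}.

\begin{proof}[Proof of Theorem \ref{sharpthm}]
Put $c = M - n$ and $\nu = n - d$. Let $x_1, \ldots, x_{c+\nu}, s_1, \ldots, s_d$ be the coordinates on $\A^M$, and set $x_{c+\nu+1} = 0$. Let $S_0$ be defined by $x_{k+1} = x_k^{D_k}$ for $1 \leq k \leq c$. It is the product of a smooth monomial curve with $\A^{n-1}$, and has degree $D_1 \cdots D_c$. Define
\[ g_k = x_{c+k+1} - x_{c+k}^\delta \qquad (1 \leq k \leq \nu) . \]
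Let $f$ be the product of the $2n - d + 1$ Legendre curves with parameters
\[ x_1 + 2 , \qquad s_i + 2 \quad (1 \leq i \leq d) , \qquad g_k + 2, \ \ g_k + 4 \quad (1 \leq k \leq \nu) , \]
over the open set $S \subset S_0$ on which no parameter equals $0$ or $1$. Including the hyperplane at infinity, we have removed a hypersurface of degree at most $3 + 2d + 4\nu\delta \leq 7n\delta$. So $S$ is presented in degree $7n\delta$.

The map $(g_1, \ldots, g_\nu, s_1, \ldots, s_d) : S_0 \to \A^n$ has finite fibres, as one sees by solving for $x_{c+\nu}, \ldots, x_1$ in turn. Hence the period map is quasi-finite, and some $g_k$ is non-constant on any irreducible $Z$ of dimension greater than $d$. By Lemma \ref{doublelem}, $\Delta_d \geq 1$.

Now define an immersion $j : (\C^{d+1}, 0) \to S$ by setting $x_1 = t_0$ and $s_i = t_i$, and solving the equations of $S_0$ together with $g_1 = \cdots = g_{\nu-1} = 0$ for the remaining coordinates. Then
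\[ g_\nu \circ j = - t_0^{\,\deg(S)\, \delta^\nu} . \]
If $r < \deg(S)\, \delta^\nu$, only the first $d+1$ elliptic curves vary on the $r$-jet of $j$. So the $r$-jet of $\psi \circ j$ has rank $d+1$ and factors through $W = (\PP^1)^{d+1} \times \{ \text{point} \}$. This $W$ is a translate of a Hodge-theoretic orbit, since $\SL_2^{d+1}$ is a normal subgroup of the Mumford--Tate group of a very general product of $2n-d+1$ elliptic curves. After translating $\psi$ we may assume $W \in \mathcal{S}$, and we have a witness to order $r$ for $(W, d+1, d+1)$. Therefore $\kappa(r) \leq -1 < \Delta_d - 1$.
\end{proof}

\subsection{Computing $\Delta_d$ in Polynomial Time}

\begin{proof}[Proof of Theorem \ref{polythm}]
The Hodge numbers are fixed, and so is the list of Lemma \ref{listlem}. By Proposition \ref{witnessprop}, it suffices to decide whether the system attached to a given chart and a given $W \in \mathcal{S}$ has a solution of a given type $(a,e)$.

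For a set $\Sigma \subset \C^N$ and a point $x \in \Sigma$, let the tangent cone of $\Sigma$ at $x$ be the set of limits of vectors $\lambda_i (x_i - x)$, where $\lambda_i \in \C$ and $x_i \in \Sigma$ tends to $x$. Put $\Sigma_0 = I \cap \mathcal{P}$. Let $\Sigma_{k+1}$ be the set of $x \in \Sigma_k$ at which the tangent cone of $\Sigma_k$ contains an $a$-dimensional complex subspace of $\mathcal{F}_x$ on which $\Theta$ has rank at least $e$. We claim that a solution exists if and only if $\Sigma_{N+1} \neq \varnothing$.

If $\omega$ is a solution, then by induction the image of a small ball under $\omega$ lies in every $\Sigma_k$. Suppose there is no solution, and let $V$ be a component of the Zariski closure of $\Sigma_k$. At a point $x \in \Sigma_k$ which is smooth on $V$ and lies on no other component, the tangent cone of $\Sigma_k$ is contained in $T_x V$. By Lemma \ref{froblem}, $\Sigma_{k+1}$ misses a dense Zariski open subset of $V$. So the dimension of the Zariski closure drops at each step, and $\Sigma_{N+1}$ is empty.

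Taking real and imaginary parts, the statement $\Sigma_{N+1} \neq \varnothing$ becomes a first-order sentence over $\mathbb{R}$. All coefficients lie in a fixed number field, a generator of which can be specified using two further variables. The number of variables is bounded in terms of $N$, and the length of the sentence is polynomial in that of the input. Sentences with a bounded number of variables are decided in polynomial time by cylindrical algebraic decomposition \cite{Col}.
\end{proof}

\begin{rem}
If the dimension is allowed to grow, and the family is given by its equations, then computing $\Delta_0$ is NP-hard. Given integers $c_1, \ldots, c_n$, put $g_k = x_k^2 - x_n^2$ for $k < n$ and $g_n = \sum_k c_k x_k$. Consider $\prod_k (E_{g_k+2} \times E_{g_k+4})$ over the open subset of $\A^n$ where it is smooth. If $\sum_k \pm c_k = 0$ for some choice of signs, the family is constant on a line through the origin, and $\Delta_0 = 0$. Otherwise the forms $g_k$ have no non-trivial common zero, so they define a finite map, and $\Delta_0 \geq 1$ by Lemma \ref{doublelem}. This encodes the partition problem.
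\end{rem}

\end{document}
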